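\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hs}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Radial criteria for infinitesimal generators]{Radial criteria in the Julia-Wolff-Carath\'eodory theorem for infinitesimal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
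We prove a Julia-Wolff-Carath\'eodory theorem with sharp exponents at a boundary regular null point of an infinitesimal generator of the unit ball, assuming only that the real part of the divergence is bounded below on the radius. We characterize by radial conditions the generators for which the complete analogue of Rudin's theorem holds. This answers a question of Bracci and Shoikhet and removes the H\"older assumption of Abate and Raissy. We also determine the non-tangential behavior of a generator at an arbitrary boundary regular null point, and obtain the analogue of Rudin's theorem for generators on convex domains of finite type.
\end{abstract}

\maketitle

\section{Introduction}

The Julia-Wolff-Carath\'eodory theorem recovers the boundary derivative of a holomorphic self-map of the disc from the finiteness of a single lower limit. Its version for the unit ball $\B^n\subset\C^n$ is due to Rudin \cite{Ru}. Abate \cite{Ab} treated strongly convex domains, and Arosio and Fiacchi \cite{AF} convex domains of finite type. This paper deals with the corresponding problem for vector fields.

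Throughout, $n\geq2$ and the boundary point is $e_1=(1,0,\ldots,0)$. We write $z=(z_1,z'')\in\C\times\C^{n-1}$, split maps in the same way, and put $\de_j=\de/\de z_j$. The letter $r$ denotes a point of $(0,1)$. The {\sl Kor\'anyi regions} are the sets
\[
K(R)=\Big\{z\in\B^n: |1-z_1|\leq \frac R2(1-\|z\|^2)\Big\},\qquad R\geq 2,
\]
and a function is {\sl $K$-bounded} if it is bounded on each of them. A sequence tending to $e_1$ is {\sl restricted} if it stays in a Kor\'anyi region and $\|z''\|^2=o(|1-z_1|)$ along it. It is {\sl non-tangential} if $\|z-e_1\|=O(1-\|z\|)$ along it. Limits along all restricted sequences ({\sl restricted $K$-limits}) are denoted by $\angle_K\lim$, and limits along all non-tangential sequences by $\angle\lim$.

\begin{theorem}[Rudin]\label{rudin}
Let $f:\B^n\to\B^n$ be holomorphic, with $\angle\lim_{z\to e_1}f(z)=e_1$ and $\alpha:=\liminf_{z\to e_1}\frac{1-\|f(z)\|}{1-\|z\|}<+\infty$. For $j\geq2$ the functions
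\[
\frac{1-f_1}{1-z_1},\quad \de_1f_1,\quad \frac{\de_jf_1}{(1-z_1)^{1/2}},\quad \frac{f''}{(1-z_1)^{1/2}},\quad (1-z_1)^{1/2}\de_1f'',\quad \de_jf''
\]
are $K$-bounded. The first two have restricted $K$-limit $\alpha$, and the next three have restricted $K$-limit $0$.
\end{theorem}

An {\sl infinitesimal generator} on a domain is a holomorphic vector field $G$ whose flow $\phi_s$ is defined on the whole domain for all $s\geq0$. Let
\[
\rho(z):=\frac{1-\|z\|^2}{|1-z_1|^2}.
\]
As in \cite{BS}, we call $e_1$ a {\sl boundary regular null point} (BRNP) of a generator $G$ on $\B^n$ if, for some $\beta\in\R$,
\begin{equation}\label{julia}
d\rho_z(G(z))+\beta\rho(z)\geq0\qquad\text{for all }z\in\B^n.
\end{equation}
The least such $\beta$ is the {\sl dilation}. By \cite[Theorem 0.4]{BCD}, this means that each $\phi_s$ satisfies the hypotheses of Theorem \ref{rudin} with $\alpha=e^{\beta s}$. It does not force $G$ to tend to $0$ at $e_1$.

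Bracci and Shoikhet \cite[Theorem 1.2]{BS} considered generators such that
\[
(\ast)\quad \frac{G_1}{1-z_1}\ \text{ is $K$-bounded},\qquad\qquad
(\ast\ast)\quad \frac{G''}{(1-z_1)^{1/2}}\ \text{ is $K$-bounded}.
\]
They showed that $e_1$ is then a BRNP, that the analogues of Rudin's bounds hold, and that $G_1/(z_1-1)$, $\de_1G_1$ and $\de_jG_1$ ($j\geq 2$) have restricted $K$-limits $\beta$, $\beta$ and $0$. In \cite[Section 4.1]{BS} they asked whether $G''/(1-z_1)^{1/2}$ and $(1-z_1)^{1/2}\de_1G''$ have restricted $K$-limit $0$. They also asked whether their hypotheses are equivalent to a condition on lower limits, like the one in Theorem \ref{rudin}.

The strongest results we know of in this direction are those of Abate and Raissy. In \cite[Theorem 0.11]{AR} they assume $(\ast)$ and the $K$-boundedness of $G''/(1-z_1)^\gamma$ for some $0<\gamma<1/2$, and prove that $G''/(1-z_1)^\gamma$, $(1-z_1)^{1-\gamma}\de_1G''$ and $\de_jG_1/(1-z_1)^\gamma$ have restricted $K$-limit $0$. In \cite[Theorem 0.12]{AR} they reach $\gamma=1/2$ under the further assumption that $G_1/(z_1-1)$ tends to $\beta$ at a H\"older rate.

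Our main result gives the exponent $1/2$ without the H\"older assumption, and replaces both $(\ast)$ and $(\ast\ast)$ at a BRNP by a one-sided bound for one real function on the radius. Put
\[
\dv G:=\sum_{j=1}^n\de_jG_j,\qquad T(\zeta):=\big(\de_hG_k(\zeta e_1)\big)_{k,h=2,\ldots,n}\quad(|\zeta|<1).
\]

\begin{theorem}\label{main}
Let $G$ be an infinitesimal generator on $\B^n$ having a BRNP at $e_1$ with dilation $\beta$. Suppose that
\begin{equation}\label{D}
\liminf_{r\to1}\Re\dv G(re_1)>-\infty.
\end{equation}
Then, for $j=2,\ldots,n$,
\begin{itemize}
\item[(1)] all the functions appearing in {\rm (2)--(6)} are $K$-bounded,
\item[(2)] $\angle_K\lim_{z\to e_1}G_1(z)/(z_1-1)=\beta$,
\item[(3)] $\angle_K\lim_{z\to e_1}\de_1G_1(z)=\beta$,
\item[(4)] $\angle_K\lim_{z\to e_1}\de_jG_1(z)/(1-z_1)^{1/2}=0$,
\item[(5)] $\angle_K\lim_{z\to e_1}\big(G''(z)-T(z_1)z''\big)/(1-z_1)^{1/2}=0$,
\item[(6)] $\angle_K\lim_{z\to e_1}(1-z_1)^{1/2}\de_1G''(z)=0$.
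\end{itemize}
\end{theorem}

The theorem becomes false if $\Re\dv G(re_1)$ is allowed to tend to $-\infty$, however slowly (Example \ref{ex-slow}). The term $T(z_1)z''$ in (5) is needed in general (Example \ref{ex-log}). The next result says exactly when it can be dropped.

\begin{theorem}\label{equiv}
For an infinitesimal generator $G$ on $\B^n$ the following are equivalent:
\begin{itemize}
\item[(a)] $(\ast)$ and $(\ast\ast)$ hold;
\item[(b)] $\displaystyle\liminf_{r\to1}\|G(re_1)\|=0$, $\displaystyle\liminf_{r\to1}\frac{|G_1(re_1)|}{1-r}<+\infty$ and $\displaystyle\limsup_{r\to1}\|T(r)\|<+\infty$;
\item[(c)] $e_1$ is a BRNP and $\limsup_{r\to1}\|T(r)\|<+\infty$;
\item[(d)] $e_1$ is a BRNP and $(\ast\ast)$ holds;
\item[(e)] $e_1$ is a BRNP and $\angle_K\lim_{z\to e_1}G''(z)/(1-z_1)^{1/2}=0$.
\end{itemize}
In this case \eqref{D} and all the conclusions of Theorem \ref{main} hold, and $\de_jG''$ is $K$-bounded for $j\geq2$.
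\end{theorem}

Thus the complete analogue of Theorem \ref{rudin} holds if and only if (b) does. In particular, the first question of \cite{BS} has a positive answer. As for the second, (b) is a purely radial equivalent of the hypotheses of \cite{BS}, and its upper limit cannot be replaced by a lower limit (Example \ref{ex-log}).

Both theorems rest on the following description, which applies at every BRNP.

\begin{theorem}\label{jet}
Let $G$ be an infinitesimal generator on $\B^n$ such that
\begin{equation}\label{H}
\liminf_{r\to1}\frac{|G_1(re_1)|}{1-r}<+\infty;
\end{equation}
this holds whenever $e_1$ is a BRNP. Then there are $\beta_0\in\R$, $b\in\C^{n-1}$ and a positive semi-definite Hermitian matrix $M$ such that
\begin{equation}\label{jeteq}
\angle\lim_{z\to e_1}\frac{G_1(z)+\la z'',b\ra}{z_1-1}=\beta_0,\qquad
\angle\lim_{z\to e_1}\Big(G''(z)+\frac{Mz''}{1-z_1}\Big)=b.
\end{equation}
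The point $e_1$ is a BRNP if and only if $b=Ma$ for some $a\in\C^{n-1}$, and then the dilation is $\beta_0+\la Ma,a\ra$. Every such triple $(\beta_0,b,M)$ arises from some generator.
\end{theorem}

Elin, Reich and Shoikhet \cite{ERS} gave a radial criterion for BRNPs when $G(re_1)\to0$, which corresponds to $b=0$. Bracci, Contreras and D\'iaz-Madrigal \cite{BCD} gave a general criterion involving all complex geodesics through $e_1$, and pointed out the generator $(0,-z_2/(1-z_1))$, which has a BRNP but no non-tangential limit. By Theorem \ref{jet}, a term of this form is the only possible obstruction to the existence of such a limit.

Section \ref{siegel} fixes the notation. In Section \ref{slices} we prove Theorem \ref{jet}, by showing that the dilations of the slice reductions of $G$ are the values of a quadratic polynomial. Theorems \ref{main} and \ref{equiv} are proved in Section \ref{sectJWC}, where we also treat the exponents $\gamma<1/2$. The main point is that, in the Siegel half-space, the left-hand side of \eqref{julia} is non-negative and biharmonic, so that its spherical means control all its derivatives. In Section \ref{groups} the same estimate yields a criterion for generating a group of automorphisms, without the $C^3$ regularity required in \cite[Theorem 1.3]{BS}. In Section \ref{finite} we show, by a different argument, that the analogues of $(\ast)$ and $(\ast\ast)$ imply the whole of Rudin's list on any smoothly bounded convex domain of finite type.

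\section{Infinitesimal generators and BRNPs in the Siegel half-space}\label{siegel}

The Cayley transform
\[
w=\frac{1+z_1}{1-z_1},\qquad u=(u_2,\ldots,u_n)=\frac{z''}{1-z_1}
\]
turns $\rho$ into $\Re w-\|u\|^2$ and maps $\B^n$ onto the convex domain $\Hs=\{\rho>0\}$. We have $1-z_1=2/(w+1)$, and $re_1$ corresponds to $(t,0)$ with $t=(1+r)/(1-r)$. Let $\Pi=\{\Re w>0\}$. A {\sl sector} is a set $\{|\arg w|\leq\theta\}$ with $\theta<\pi/2$.

The region $K(R)$ becomes $\{|w+1|\leq R\rho\}$, and on it $w$ stays in a sector. Along a non-tangential sequence, $u$ is moreover bounded. A sequence is restricted if and only if $w\to\infty$ in a sector and $\|u\|^2=o(|w|)$.

A holomorphic vector field $G$ on $\B^n$ corresponds to a field $X=(A,B):\Hs\to\C\times\C^{n-1}$, where
\begin{equation}\label{GX}
G_1=\tfrac12(1-z_1)^2A,\qquad G''=(1-z_1)B-\tfrac12(1-z_1)^2Au.
\end{equation}
We set
\[
A_0(w)=A(w,0),\quad B_0(w)=B(w,0),\quad A_1(w)=\frac{\de A}{\de u}(w,0),\quad S(w)=\frac{\de B}{\de u}(w,0).
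\]
Since $\de_j=(1-z_1)^{-1}\de/\de u_j$ for $j\geq2$, we have
\begin{equation}\label{axis}
\begin{aligned}
\frac{G_1(z)}{z_1-1}&=-\frac{A(w,u)}{w+1},& G''(z_1e_1)&=(1-z_1)B_0(w),\\
\big(\de_jG_1(z_1e_1)\big)_{j\geq2}&=\tfrac12(1-z_1)A_1(w),\quad& T(z_1)&=S(w)-\frac{A_0(w)}{w+1}I.
\end{aligned}
\end{equation}
The derivative of $\rho$ along $X$ is
\[
P:=d\rho(X)=\Re F,\qquad\text{where } F:=A-2\la B,u\ra,
\]
and \eqref{julia} reads $P+\beta\rho\geq0$.

We borrow from \cite{BS} the device of adding to $G$ the field $H_\beta(z)=\frac\beta2(e_1-z_1z)$. It corresponds to $\beta(w,u/2)$, so adding it replaces $P$ by $P+\beta\rho$.

Two classical facts will be used. The first combines the half-plane form of the Julia-Wolff-Carath\'eodory theorem with the growth estimate for functions of positive real part.

\begin{lemma}\label{half}
Let $f$ be holomorphic on $\Pi$ with $\Re f\geq0$. Then $|f(\zeta)|\leq 2|f(1)|\,|\zeta+1|^2/\Re\zeta$, and $f(\zeta)/\zeta$ tends to $\inf_\Pi(\Re f/\Re\zeta)$ as $\zeta\to\infty$ in any sector.
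\end{lemma}

The second is Rudin's use of the Cauchy estimates \cite[Section 8.5]{Ru}. From now on $\delta:=|1-z_1|$. Note that $\|z''\|^2\leq2\delta$ on $\B^n$.

\begin{lemma}\label{cauchy}
Let $f$ be holomorphic on $\B^n$, let $\kappa\in\R$, and let $f/(1-z_1)^\kappa$ be $K$-bounded. Then $\de_1f/(1-z_1)^{\kappa-1}$ and $\de_jf/(1-z_1)^{\kappa-1/2}$, $j\geq2$, are $K$-bounded. If $f/(1-z_1)^\kappa$ has restricted $K$-limit $0$, so does $\de_1f/(1-z_1)^{\kappa-1}$.
\end{lemma}

\begin{proof}
Let $z\in K(R)$ and $0<\eta<1$. If $|\zeta_1-z_1|\leq\eta\delta$ and $\|\zeta''-z''\|\leq\eta\delta^{1/2}$, then $1-\|\zeta\|^2\geq(2/R-8\eta)\delta$ and $(1-\eta)\delta\leq|1-\zeta_1|\leq(1+\eta)\delta$. Hence $\zeta\in K(2R)$ if $\eta=\eta(R)$ is small, and the Cauchy estimates give the bounds. The last assertion follows from the Cauchy estimate in $z_1$, because a restricted sequence remains restricted when its first coordinates are moved by at most $\eta\delta$.
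\end{proof}

\section{Dilations of slice reductions and non-tangential limits}\label{slices}

The complex geodesics through $e_1$ correspond to the half-planes $\{u=\text{const}\}$. Define
\[
\lambda(u):=\sup_{\Re w>\|u\|^2}\frac{-P(w,u)}{\rho(w,u)}\in(-\infty,+\infty],\qquad u\in\C^{n-1}.
\]
By definition, $e_1$ is a BRNP if and only if $\lambda$ is bounded above, and the dilation is then $\sup\lambda$. In the language of \cite{BCD} and \cite[Section 3]{BS}, $\lambda(-v''/v_1)$ is the dilation of the slice reduction of $G$ to $v$. Slice reductions in Siegel coordinates also appear in \cite{Sch}.

We first show that one slice controls all the others. As in \cite{ERS}, we let one point go to the boundary in the infinitesimal Schwarz-Pick inequality, but we assume nothing about $G''$.

\begin{lemma}\label{affine}
If $G$ is an infinitesimal generator satisfying \eqref{H}, then $\lambda\leq L$ for some real affine function $L$ on $\C^{n-1}$.
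\end{lemma}

\begin{proof}
The Kobayashi distance between two points $(w,u)$, $(w',u')$ of $\Hs$ is an increasing function of
\[
\frac{|w+\overline{w'}-2\la u,u'\ra|^2}{\rho(w,u)\rho(w',u')}.
\]
This quantity therefore does not increase along the flow. Taking its logarithmic derivative at time $0$, with $(w',u')=(t,0)$, we get
\[
2\Re\frac{A(w,u)+\overline{A_0(t)}-2\la u,B_0(t)\ra}{w+t}\leq\frac{P(w,u)}{\rho(w,u)}+\frac{\Re A_0(t)}{t}.
\]
By \eqref{H} and \eqref{axis} there are $t_k\to+\infty$ such that $A_0(t_k)/t_k\to c\in\C$. For each fixed $(w,u)$ we obtain
\begin{equation}\label{twopoint}
\Re c-4\Re\frac{\la u,B_0(t_k)\ra}{w+t_k}\leq\frac{P(w,u)}{\rho(w,u)}+o(1).
\end{equation}
Choosing $w=2$ and $u=\pm e_j,\pm ie_j$ shows that $B_0(t_k)/t_k$ is bounded. Along a subsequence, $2B_0(t_k)/t_k\to b_0$. Then \eqref{twopoint} gives $\lambda(u)\leq-\Re c+2\Re\la u,b_0\ra$.
\end{proof}

\begin{proposition}\label{quadratic}
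Let $G$ be an infinitesimal generator satisfying \eqref{H}. There are $\beta_0\in\R$, $b\in\C^{n-1}$ and a Hermitian matrix $M\geq0$ such that
\begin{equation}\label{lambda}
\lambda(u)=\beta_0+2\Re\la u,b\ra-\la Mu,u\ra.
\end{equation}
Moreover, as $w\to\infty$ in any sector, locally uniformly in $u\in\C^{n-1}$,
\begin{equation}\label{ABlim}
\frac{A(w,u)}{w}\to-\beta_0-\la u,b\ra,\qquad \frac{2B(w,u)}{w}\to b-Mu.
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be given by Lemma \ref{affine}. For each $u$ the function
\[
f_u(\zeta):=F(\zeta+\|u\|^2,u)+L(u)\zeta
\]
is holomorphic on $\Pi$, and $\inf_\Pi(\Re f_u/\Re\zeta)=L(u)-\lambda(u)\geq0$. Also, $f_u(1)$ is continuous in $u$.

Let $w_k\to\infty$ in a sector. The functions $\Phi_k(u):=F(w_k,u)/w_k$ are defined on balls which exhaust $\C^{n-1}$. By Lemma \ref{half} they converge to $-\lambda$ pointwise and locally boundedly, hence in $L^1_{\rm loc}$. Now
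\[
\frac{\de\Phi_k}{\de\overline u_j}=-\frac{2B_j(w_k,\cdot)}{w_k}.
\]
So the holomorphic maps $B(w_k,\cdot)/w_k$ converge as distributions, and therefore locally uniformly, to an entire map $B_\infty$. Consequently $A(w_k,\cdot)/w_k$ converges in $L^1_{\rm loc}$, hence locally uniformly, to an entire function $A_\infty$. At every point,
\begin{equation}\label{limit}
-\lambda(u)=A_\infty(u)-2\la B_\infty(u),u\ra.
\end{equation}

It follows that $\lambda$ is smooth and $\de^2\lambda/\de\overline u_j\de\overline u_h=0$ for all $j,h$. Since $\lambda$ is real, $\de^2\lambda/\de u_j\de u_h=0$ as well. All third derivatives of $\lambda$ then vanish, and $\lambda$ has the form \eqref{lambda} with $M$ Hermitian. The inequality $\lambda\leq L$ forces $M\geq0$.

Differentiating \eqref{limit} in $\overline u$ gives $2B_\infty(u)=b-Mu$, and then $A_\infty(u)=-\beta_0-\la u,b\ra$. These limits do not depend on $(w_k)$, which proves \eqref{ABlim}.
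\end{proof}

\begin{proof}[Proof of Theorem \ref{jet}]
At a BRNP we have $\Re(A_0(w)+\beta w)\geq0$. So $A_0(t)=O(t)$ by Lemma \ref{half}, and \eqref{H} holds.

Assume \eqref{H}. By \eqref{GX} and \eqref{ABlim}, as $w\to\infty$ in a sector, locally uniformly in $u$,
\begin{equation}\label{Glim}
\frac{G_1}{z_1-1}\to\beta_0+\la u,b\ra,\qquad G''\to b-Mu.
\end{equation}
This gives \eqref{jeteq}. The polynomial \eqref{lambda} is bounded above if and only if $b\perp\ker M$, that is, $b=Ma$ for some $a$. In that case
\begin{equation}\label{square}
\lambda(u)=\beta_0+\la Ma,a\ra-\la M(u-a),u-a\ra,
\end{equation}
whose supremum is $\beta_0+\la Ma,a\ra$.

Finally, given $(\beta_0,b,M)$ with $M\geq 0$, let $c=(-\beta_0/2,b)$ and
\[
G(z)=c-\la z,c\ra z-\Big(0,\frac{Mz''}{1-z_1}\Big).
\]
Then $\Re\la G(z),z\ra\leq\|c\|(1-\|z\|^2)$, so no trajectory reaches $\de\B^n$ in finite positive time. Hence $G$ is a generator, and it satisfies \eqref{jeteq}.
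\end{proof}

Formula \eqref{square} shows that, at a BRNP, the supremum of the slice dilations considered in \cite{BCD,BS} is attained, exactly on the affine space $a+\ker M$. We shall need the following consequences of Theorem \ref{jet}.

\begin{corollary}\label{radial}
Let $G$ be an infinitesimal generator satisfying \eqref{H}. As $r\to1$,
\[
G(re_1)\to(0,b),\qquad \de_1G_1(re_1)\to\beta_0,\qquad (1-r)T(r)\to-M.
\]
If $\liminf_{r\to1}\|G(re_1)\|=0$, or if $(\ast)$ holds, then $b=0$ and $e_1$ is a BRNP with dilation $\beta_0$.
\end{corollary}

\begin{proof}
The first limit is \eqref{Glim} at $u=0$. The second follows from the Cauchy estimate for $G_1(\zeta e_1)-\beta_0(\zeta-1)$ on the disc $|\zeta-r|\leq(1-r)/2$. For the third, differentiate the locally uniform limit $G''(r,(1-r)u)\to b-Mu$ at $u=0$.

If $\liminf_{r\to1}\|G(re_1)\|=0$, the first limit gives $b=0$. For every fixed $u$, the point $(t,u)$ lies in $K(2)$ for large $t$. So $(\ast)$ and \eqref{Glim} imply that $\beta_0+\la u,b\ra$ is bounded on $\C^{n-1}$, and again $b=0$.
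\end{proof}

\section{The Julia-Wolff-Carath\'eodory theorem under radial hypotheses}\label{sectJWC}

We start with an estimate in the interior of $\Hs$. It says that a field with $P\geq0$ is controlled by two real numbers, up to an affine field which preserves $\rho$.

\begin{lemma}\label{key}
Let $X=(A,B)$ be a holomorphic vector field on $\Hs$ with $P\geq0$. Put
\[
\eps=\Re A_0(1)\geq 0,\qquad N=\eps+|\Re\tr S(1)|,\qquad \Sigma=\tfrac12\big(S(1)-S(1)^*\big),
\]
and
\[
Y(w,u)=\big(i\Im A_0(1)+2\la u,B_0(1)\ra,\ B_0(1)+\Sigma u\big).
\]
Then $d\rho(Y)\equiv0$, and:
\begin{itemize}
\item[(i)] $\Re\tr S(w)\leq(n-1)\Re A_0(w)/(2\Re w)$ on $\Pi$;
\item[(ii)] $\|X-Y\|\leq CN$ on each compact subset of $\Hs$;
\item[(iii)] $\|A_1'\|+\|B_0'\|\leq C\sqrt{\eps N}$ on each compact subset of $\Pi$.
\end{itemize}
The constants $C$ depend only on $n$ and on the compact set.
\end{lemma}

\begin{proof}
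The identity $d\rho(Y)\equiv0$ holds because $\Sigma$ is skew-Hermitian.

(i) Expanding in powers of $u$, we see that the mean of $P(w,\cdot)$ on the sphere $\|u\|=R$ is
\begin{equation}\label{mean}
h_R(w)=\Re A_0(w)-\frac{2R^2}{n-1}\Re\tr S(w).
\end{equation}
Hence $h_R$ is a non-negative harmonic function on $\{\Re w>R^2\}$. Letting $R^2\to\Re w$ proves (i).

(ii) Let $E\subset\Pi$ be compact, and fix $R_0>0$ with $E\cup\{1\}\subset\{\Re w>R_0^2\}$. Harnack's inequality for $h_0$ and $h_{R_0}$ gives
\begin{equation}\label{harnack}
\Re A_0\leq C\eps,\qquad |\Re\tr S|\leq CN\qquad\text{on }E.
\end{equation}
By \eqref{mean}, the integral of $P=|P|$ over $\{(w,u)\in\Hs:w\in E\}$ is then at most $CN$.

The function $P$ is a finite sum of products of a real affine function and a harmonic function, so $\Delta^2P=0$. Interior estimates for this elliptic equation bound the derivatives of $P$ on a compact set by its $L^1$ norm on a neighborhood. Thus
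\begin{equation}\label{elliptic}
\text{all derivatives of $P$ of order $\leq3$ are $O(N)$ on compact subsets of $\Hs$.}
\end{equation}
We compute
\begin{equation}\label{dbarP}
\frac{\de P}{\de\overline u_j}=-B_j+\frac12\overline{\frac{\de A}{\de u_j}}-\sum_ku_k\overline{\frac{\de B_k}{\de u_j}},
\end{equation}
and therefore
\[
\frac{\de^2P}{\de w\de\overline u_j}=-\frac{\de B_j}{\de w},\qquad
\frac{\de^2P}{\de u_k\de\overline u_j}=-\frac{\de B_j}{\de u_k}-\overline{\frac{\de B_k}{\de u_j}},\qquad
\frac{\de^3P}{\de u_h\de u_k\de\overline u_j}=-\frac{\de^2B_j}{\de u_h\de u_k}.
\]
Write $X-Y=(\widehat A,\widehat B)$. Then $\widehat B(1,0)=0$. By these identities and \eqref{elliptic}, the first derivatives of $\widehat B$ at $(1,0)$ are $O(N)$, and its second derivatives are $O(N)$ on compact sets. Since $\Hs$ is convex, Taylor's formula gives $\widehat B=O(N)$ on compact sets. The same bound follows for $\Re\widehat A=P+2\Re\la\widehat B,u\ra$, and hence for the derivatives of the holomorphic function $\widehat A$. As $\widehat A(1,0)=\eps$, (ii) is proved.

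(iii) We use Glaeser's argument for the gradient of a non-negative function. By \eqref{dbarP},
\[
V(w):=\frac{\de P}{\de\overline u}(w,0)=\tfrac12\overline{A_1(w)}-B_0(w).
\]
Let $E$ and $R_0$ be as above. For $w\in E$ and $\|u\|\leq R_0$, \eqref{harnack} and \eqref{elliptic} give
\[
0\leq P(w,u)\leq C\eps+2\Re\la V(w),u\ra+CN\|u\|^2.
\]
Hence $2\|V(w)\|\leq C\eps/\tau+CN\tau$ for $0<\tau\leq R_0$. Take $\tau=R_0\sqrt{\eps/N}$, or let $\tau\to0$ if $\eps=0$. This gives $\|V\|\leq C\sqrt{\eps N}$ on $E$. The map $V$ is harmonic and $E$ is arbitrary, so the same bound holds on compact sets for $\de V/\de w=-B_0'$ and $\de V/\de\overline w=\frac12\overline{A_1'}$.
\end{proof}

We now apply the lemma at every scale.

\begin{proposition}\label{scale}
Let $G$ be an infinitesimal generator having a BRNP at $e_1$ with dilation $\beta$. Let $0\leq\sigma<1$ and assume that
\begin{equation}\label{Dsigma}
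\liminf_{r\to1}(1-r)^\sigma\Re\dv G(re_1)>-\infty.
\end{equation}
Then, as $z\to e_1$ in any Kor\'anyi region, for $h,k\geq2$,
\begin{itemize}
\item[(i)] $G_1(z_1e_1)=\beta(z_1-1)+o(\delta)$;
\item[(ii)] $G''(z_1e_1)$ and $\de_hG_1(z_1e_1)$ are $o(\delta^{(1-\sigma)/2})$;
\item[(iii)] $T'(z_1)=O(\delta^{-1-\sigma})$;
\item[(iv)] $\de_h\de_kG_1(z)=O(\delta^{-\sigma})$ and $\de_h\de_kG''(z)=O(\delta^{-1/2-\sigma})$.
\end{itemize}
\end{proposition}

\begin{proof}
By Corollary \ref{radial}, $(1-r)\dv G(re_1)\to-\tr M$. Since $\sigma<1$, \eqref{Dsigma} gives $\tr M\leq0$, so $M=0$. Theorem \ref{jet} then yields $b=0$, $\beta_0=\beta$ and (i).

Adding $H_\beta$ to $G$ affects neither \eqref{Dsigma} nor (ii)--(iv). For the rest of the proof we replace $G$ by $G+H_\beta$. Then $P\geq0$, $A_0(w)/w\to0$ in sectors, and $\de_1G_1(re_1)\to0$. For $t\geq1$ set
\[
X^t(w,u):=\Big(\frac1tA(tw,\sqrt t\,u),\ \frac1{\sqrt t}B(tw,\sqrt t\,u)\Big).
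\]
Since $d\rho(X^t)=P(tw,\sqrt t\,u)/t\geq0$, Lemma \ref{key} applies to $X^t$, with
\[
\eps(t)=\frac{\Re A_0(t)}t,\qquad N(t)=\eps(t)+|\Re\tr S(t)|.
\]
By \eqref{axis} and \eqref{Dsigma} we have $\Re\tr S(t)\geq-Ct^\sigma$. By Lemma \ref{key}(i), $\Re\tr S(t)\leq(n-1)\eps(t)/2$. Hence
\[
\eps(t)\to0,\qquad N(t)=O(t^\sigma).
\]

Let $w$ vary in a sector and put $t=|w|$. Lemma \ref{key}(iii) for $X^t$, at the point $w/t$, gives
\[
\|A_1'(w)\|+\|B_0'(w)\|\leq C\sqrt{\eps(t)N(t)/t}=o(|w|^{(\sigma-1)/2}).
\]
Integrating from $w/|w|$ to $w$, we obtain, uniformly in the sector,
\begin{equation}\label{A1B0}
\|A_1(w)\|+\|B_0(w)\|=o(|w|^{(1+\sigma)/2}).
\end{equation}
By \eqref{axis} this is (ii).

Now let $(w,u)\in K(R)$ and $t=|w|\geq1$. The point $(w/t,u/\sqrt t)$ lies in the compact subset $\{|w|=1,\ \rho\geq1/R\}$ of $\Hs$. The field $Y$ in Lemma \ref{key} is affine, so part (ii) of that lemma and the Cauchy estimates show that the second derivatives of $X^t$ are $O(t^\sigma)$ on this set. Scaling back, we have on $K(R)$
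\begin{equation}\label{second}
\frac{\de^2A}{\de u_h\de u_k}=O(|w|^\sigma),\qquad \frac{\de^2B}{\de u_h\de u_k}=O(|w|^{\sigma-1/2}),\qquad S'(w)=O(|w|^{\sigma-1}).
\end{equation}
The function $A_0(w)/(w+1)$ is bounded near infinity in every sector, so its derivative is $O(1/|w|)$ there. Since $|dw/dz_1|=2\delta^{-2}$, (iii) follows from \eqref{axis}.

Finally, $\|u\|\leq|w|^{1/2}$, so \eqref{A1B0} and \eqref{second} give $\de A/\de u=O(|w|^{\sigma+1/2})$ on $K(R)$. By \eqref{GX},
\[
\de_h\de_kG_1=\frac12\frac{\de^2A}{\de u_h\de u_k},\qquad
\de_h\de_kG''=\frac{w+1}2\frac{\de^2B}{\de u_h\de u_k}-\frac12\frac{\de^2(Au)}{\de u_h\de u_k},
\]
and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $z\in K(R)$, the segment from $z_1e_1$ to $z$ lies in $K(R)$. Taylor's formula in $z''$ and Proposition \ref{scale} with $\sigma=0$ give, as $z\to e_1$ in $K(R)$,
\begin{align*}
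G_1(z)-\beta(z_1-1)&=o(\delta)+O(\|z''\|^2),\\
\de_jG_1(z)&=o(\delta^{1/2})+O(\|z''\|),\\
G''(z)-T(z_1)z''&=o(\delta^{1/2})+O(\delta^{-1/2}\|z''\|^2).
\end{align*}
Recall that $\|z''\|^2\leq2\delta$ always, and $\|z''\|^2=o(\delta)$ along restricted sequences. This proves (2), (4), (5) and the corresponding bounds in (1).

Lemma \ref{cauchy} for $G_1-\beta(z_1-1)$, with $\kappa=1$, gives (3) and its bound. For (6), apply the lemma to $f=G''-T(z_1)z''$ with $\kappa=1/2$. We have $\de_1G''=\de_1f+T'(z_1)z''$, and by Proposition \ref{scale}(iii)
\[
\delta^{1/2}\|T'(z_1)z''\|=O(\delta^{-1/2}\|z''\|).
\]
The right-hand side is bounded and tends to $0$ along restricted sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Corollary \ref{radial} gives (a)$\Rightarrow$(d) and (b)$\Rightarrow$(c). By Lemma \ref{cauchy}, $(\ast\ast)$ implies that $\de_jG''$ is $K$-bounded for $j\geq2$. This gives (d)$\Rightarrow$(c) and (a)$\Rightarrow$(b).

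Assume (c). Since $\de_1G_1(re_1)$ converges, \eqref{D} holds and Theorem \ref{main} applies. Let $z$ be close to $e_1$ in a Kor\'anyi region. The segment from $z_1$ to $1-\delta$ has length at most $2\delta$, lies in a fixed Stolz angle, and has distance comparable to $\delta$ from $1$. By Proposition \ref{scale}(iii), $T(z_1)=T(1-\delta)+O(1)=O(1)$. Parts (1) and (5) of Theorem \ref{main} now give (a) and (e).

It remains to prove (e)$\Rightarrow$(c). Suppose that the operator norms $L_k=\|T(r_k)\|$ tend to $+\infty$ for some $r_k\to1$. The Cauchy estimate on the ball $\{z_1=r_k,\ \|z''\|^2\leq(1-r_k)/L_k\}$ provides a point $z^k$ of this ball with $\|G''(z^k)\|\geq L_k^{1/2}(1-r_k)^{1/2}$. The sequence $(z^k)$ is restricted, which contradicts (e).
\end{proof}

For $\sigma>0$ we obtain a radial characterization of the hypothesis on $G''$ in \cite[Theorem 0.11]{AR}. The three vanishing limits in that theorem follow at any BRNP without $(\ast)$, and the exponent improves along non-tangential sequences.

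\begin{corollary}\label{gamma}
Let $G$ be an infinitesimal generator with a BRNP at $e_1$, and let $-1/2<\gamma<1/2$. Then $G''/(1-z_1)^\gamma$ is $K$-bounded if and only if \eqref{Dsigma} holds with $\sigma=1/2-\gamma$. In this case, for $j\geq2$,
\[
\frac{G''}{(1-z_1)^\gamma},\qquad\frac{\de_jG_1}{(1-z_1)^\gamma},\qquad(1-z_1)^{1-\gamma}\de_1G''
\]
are $K$-bounded and have restricted $K$-limit $0$, and
\[
\angle\lim_{z\to e_1}\frac{G''(z)}{(1-z_1)^{1/4+\gamma/2}}=0,\qquad \angle\lim_{z\to e_1}\frac{\de_jG_1(z)}{(1-z_1)^{1/4+\gamma/2}}=0.
\]
\end{corollary}

\begin{proof}
If $G''/(1-z_1)^\gamma$ is $K$-bounded, then $T(r)=O((1-r)^{-\sigma})$ by Lemma \ref{cauchy}. Together with Corollary \ref{radial}, this gives \eqref{Dsigma}.

Conversely, assume \eqref{Dsigma}. Integrating Proposition \ref{scale}(iii) from $0$ to $z_1$ gives $T(z_1)=O(\delta^{-\sigma})$ in Kor\'anyi regions. By Taylor's formula in $z''$, both $G''(z)$ and $\de_jG_1(z)$ are
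\[
o(\delta^{(1-\sigma)/2})+O(\delta^{-\sigma}\|z''\|)
\]
there. We have $(1-\sigma)/2=1/4+\gamma/2>\gamma$, and $\|z''\|=O(\delta)$ along non-tangential sequences. This proves the assertions on $G''$ and $\de_jG_1$. Those on $\de_1G''$ follow from Lemma \ref{cauchy}.
\end{proof}

\subsection{Sharpness of the results and open questions}

In the examples below $n=2$ and $P\geq0$, so $\rho$ does not decrease along trajectories. The sets $\{\rho\geq\rho_0,\ |w|\leq C\}$ with $\rho_0>0$ are compact in $\Hs$. Hence $X$ is a generator with a BRNP at $e_1$ as soon as $|A|=O(1+|w|)$ along each forward trajectory.

\begin{example}\label{ex-slow}
Let $\omega(r)\to+\infty$ as $r\to1$. We construct a generator with a BRNP at $e_1$ such that $\Re\dv G(re_1)\geq-\omega(r)$ near $r=1$, while $G_1/(z_1-1)$ is unbounded along a restricted sequence.

Choose $\mu_k\geq1$ so that $\mu_{k+1}\geq2\mu_k$, and so that $\omega(r)\geq k+2$ whenever $t=\frac{1+r}{1-r}\geq\mu_k^2$. Let
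\[
q(w)=\sum_{k\geq1}\frac{\sqrt w}{\sqrt w+\mu_k},\qquad X=\big(q(w)u^2,\,-q(w)u\big).
\]
Each term of the series has argument in $[-\pi/4,\pi/4]$, so $P\geq(\sqrt2-1)|q||u|^2\geq0$. Moreover $|u|$ does not increase along trajectories and $|q(w)|\leq2|w|^{1/2}$. Thus $X$ is a generator.

If $\mu_k\leq\sqrt t<\mu_{k+1}$, then $k/2\leq q(t)\leq k+2$. Therefore $\dv G(re_1)=-q(t)\geq-\omega(r)$, and $q(t)\to+\infty$. The points $(t,u)$ with $u^2=t/\sqrt{q(t)}$ form restricted sequences as $t\to+\infty$, and at these points
\[
\frac{G_1}{z_1-1}=-\frac{t\sqrt{q(t)}}{t+1}\to-\infty.
\]
\end{example}

\begin{example}\label{ex-log}
If $q$ is a holomorphic function of $z_1$ with $\Re q\geq0$, then $G=(0,-qz_2)$ corresponds to $X=(0,-qu)$. It is a generator with a BRNP at $e_1$, and $T=-q$.

For $q=\frac\pi2+i\log(1-z_1)$ we have $\Re\dv G(re_1)=-\pi/2$, while $T(r)$ is unbounded. So Theorem \ref{main} applies, although $(\ast\ast)$ and condition (e) of Theorem \ref{equiv} fail.

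Next take $q=\sum_{k\geq1}k\,(w/\mu_k+\mu_k/w)^{-1}$ with $\mu_k=2^{k^2}$. At $w=\mu_k$ we have $q\geq k/2$. At $w=\sqrt{\mu_k\mu_{k+1}}$ we have $0<q\leq k^22^{-k}+\sum_{j>k}j2^{1-j}$. Hence $\liminf_{r\to1}|T(r)|=0$ and $G(re_1)\equiv0$, but the conditions of Theorem \ref{equiv} fail.
\end{example}

\begin{example}
Let $X=(w/\log(w+2),0)$. The arguments of $w$ and $\log(w+2)$ have the same sign and lie in $(-\pi/2,\pi/2)$, so $P\geq0$. The corresponding generator has dilation $0$ and satisfies condition (c) of Theorem \ref{equiv}. However, $G_1(re_1)/(r-1)$ tends to $0$ only logarithmically. Thus the H\"older assumption of \cite{AR} does not follow from $(\ast)$ and $(\ast\ast)$.
\end{example}

\begin{example}
Let $0\leq\sigma<1$, $0<p<1$, $\nu=(p+\sigma)/2$, and let $c>0$ be given by $c^2=2\cos\frac{p\pi}2\cos\frac{\sigma\pi}2$. For each of the fields
\[
\big(w^p,\ cw^\nu-w^\sigma u\big),\qquad\big(w^p-2cw^\nu u,\ -w^\sigma u\big)
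\]
we have $P\geq\cos\frac{p\pi}2|w|^p-2c|w|^\nu|u|+2\cos\frac{\sigma\pi}2|w|^\sigma|u|^2\geq0$. Both are generators satisfying \eqref{Dsigma}. For the first one $|G_2(re_1)|$ is comparable to $(1-r)^{1-\nu}$, and for the second one $|\de_2G_1(re_1)|$ is. Letting $p\to1$, we see that neither the exponent $1/2$ in Theorem \ref{main}(4),(5) nor the exponent $1/4+\gamma/2$ in Corollary \ref{gamma} can be increased.
\end{example}

Condition \eqref{D} is not necessary for $(\ast)$ alone, as the generator $(0,-z_2/(1-z_1))$ shows. We do not know a radial characterization of $(\ast)$. Nor do we know whether Theorems \ref{main} and \ref{jet} extend to strongly convex domains, since our proofs use the explicit form of $\rho$.

\section{Generators of groups of automorphisms}\label{groups}

For generators of class $C^3$ at $e_1$, \cite[Theorem 1.3]{BS} recognizes groups of automorphisms from the third order jet, building on the one-dimensional result of \cite{Sh}. Lemma \ref{key} shows that two real radial conditions suffice, with no boundary regularity.

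\begin{theorem}
Let $G$ be an infinitesimal generator on $\B^n$ having a BRNP at $e_1$ with dilation $\beta$. Then $G$ generates a group of automorphisms if and only if
\[
\liminf_{r\to1}\frac{\big|\Re G_1(re_1)+\frac\beta2(1-r^2)\big|}{(1-r)^3}=0\quad\text{and}\quad
\liminf_{r\to1}\frac{\big|\Re\tr T(r)-\frac{n-1}2\beta r\big|}{1-r}=0.
\]
\end{theorem}

\begin{proof}
Let $X$ correspond to $G+H_\beta$, so that $P\geq0$. By \eqref{axis} the two conditions read
\begin{equation}\label{rig}
\liminf_{t\to+\infty}t\Re A_0(t)=0,\qquad\liminf_{t\to+\infty}t\Big|\Re\tr S(t)-\frac{(n-1)\Re A_0(t)}{t+1}\Big|=0.
\end{equation}
Assume \eqref{rig}. By Harnack's inequality, a non-negative harmonic function $h$ on $\Pi$ satisfies $th(t)\geq h(1)$ for $t\geq1$. Hence $\Re A_0\equiv0$. Lemma \ref{key}(i) now gives $-\Re\tr S\geq0$, and the same argument gives $\Re\tr S\equiv0$. Thus $N=0$, and $X=Y$ by Lemma \ref{key}(ii). So $G$ corresponds to the affine field $Z=Y-\beta(w,u/2)$, which satisfies $d\rho(Z)=-\beta\rho$ on $\C^n$. Its flow exists for all real times and preserves $\Hs$.

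Conversely, if $G$ generates a group, Theorem \ref{jet} applies to $-G$ as well, with the triple $(-\beta_0,-b,-M)$. Hence $M=0$, and so $b=0$ and $\beta_0=\beta$. It follows that $-G$ has a BRNP at $e_1$ with dilation $-\beta$, so equality holds in \eqref{julia}. This means that $P\equiv0$. By \eqref{mean}, $\Re A_0\equiv\Re\tr S\equiv0$, and \eqref{rig} holds.
\end{proof}

The generators $(1/w,0)$ and $(0,-u/w)$ of $\Hs$ show that it is not enough for either lower limit to be merely finite.

\section{On convex domains of finite type}\label{finite}

Let $D\subset\C^n$ be a bounded convex domain of finite type with $C^\infty$ boundary, and let $\xi\in\de D$. Write $d(z)$ for the distance from $z$ to $\de D$, and $k_D$ for the Kobayashi distance. Following \cite{AF}, we take an orthonormal basis which starts with the outer normal at $\xi$ and respects the multitype flag, and we use the associated coordinates centered at $\xi=0$. Let $m_j$ be the order of vanishing of a defining function along the $j$-th axis, so that $m_1=1$.

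We need two results of Arosio and Fiacchi.
\begin{itemize}
\item[(A)] \cite[Theorem 1.4]{AF}. A sequence in $D$ tending to $\xi$ is $K$-convergent if and only if $z_j=O(d(z)^{1/m_j})$ along it for all $j$. It is restricted if and only if, in addition, $z_j=o(d(z)^{1/m_j})$ for $j\geq2$.
\item[(B)] \cite[Theorem 1.3]{AF}. Let $f:D\to D$ be holomorphic, and suppose that $\liminf_{z\to\xi}[k_D(p,z)-k_D(p,f(z))]<+\infty$ for some $p\in D$. Then $f$ has a $K$-limit at $\xi$. If this limit is $\xi$, then $d^{1/m_j-1/m_i}\de_jf_i$ has a restricted $K$-limit $\alpha_f>0$ when $i=j=1$, and restricted $K$-limit $0$ when exactly one of $i,j$ equals $1$.
\end{itemize}
Here we call a function $K$-bounded if it is bounded along every $K$-convergent sequence. In the ball, the hypothesis of the next theorem reduces to $(\ast)$ and $(\ast\ast)$.

\begin{theorem}
Let $G$ be an infinitesimal generator on $D$ such that $G_i/d^{1/m_i}$ is $K$-bounded at $\xi$ for $i=1,\ldots,n$. Then there is $\beta\in\R$ such that:
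\begin{itemize}
\item[(1)] $J_{ij}:=d^{1/m_j-1/m_i}\de_jG_i$ is $K$-bounded for all $i,j$;
\item[(2)] $G_1/z_1$ and $\de_1G_1$ have restricted $K$-limit $\beta$;
\item[(3)] $G_j/d^{1/m_j}$, $J_{1j}$ and $J_{j1}$ have restricted $K$-limit $0$ for $j\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
We rescale according to the multitype, as in \cite{AF}, and compare $G$ with its flow at a small fixed time.

Near $0$, $D$ has a convex defining function $\varrho(z)=\Re z_1+g(\Im z_1,z'')$ with $g\geq0$, and $-\varrho$ is comparable to $d$ in $D$. By convexity and the definition of $m_j$,
\begin{equation}\label{convex}
\Re z_1\leq\varrho(z)\leq\frac1n\sum_j\varrho(nz_je_j)\leq C\sum_j|z_j|^{m_j}.
\end{equation}
Let $(z^k)$ be $K$-convergent to $\xi$, and put
\[
d_k=d(z^k),\qquad\Lambda_k=\operatorname{diag}(d_k^{1/m_j}),\qquad\Psi_k(\zeta)=z^k+\Lambda_k\zeta.
\]
In what follows $k$ is large, and constants may depend on the sequence. By (A) and \eqref{convex}, the convex functions $\varrho\circ\Psi_k/d_k$ are uniformly bounded on the polydisc of radius $2$. Hence they are uniformly Lipschitz on the unit polydisc. Their values at $0$ are bounded above by a negative constant. So there is a polydisc $U$ centered at $0$ such that $\Psi_k(U)\subset D$ and $d$ is uniformly comparable to $d_k$ on $\Psi_k(U)$.

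By (A), every sequence of points chosen from the sets $\Psi_k(U)$ is $K$-convergent. The hypothesis therefore implies that the fields $Z_k=\Lambda_k^{-1}G\circ\Psi_k$ are uniformly bounded on $U$. The Jacobian matrix of $Z_k$ at $0$ is $J(z^k)=(J_{ij}(z^k))$, so the Cauchy estimates give (1).

The flow of $Z_k$ is $\Psi_k^{-1}\circ\phi_s\circ\Psi_k$. The fields $Z_k$ and their first derivatives are uniformly bounded on $\frac12U$. Hence there is $s_0>0$ such that, for $0<s\leq s_0$, this flow maps $\frac14U$ into $\frac12U$ and equals $\zeta+sZ_k(\zeta)+O(s^2)$ there, uniformly in $k$. By the Cauchy estimates,
\begin{equation}\label{transfer}
\Big\|\frac{\Lambda_k^{-1}(d\phi_s)_{z^k}\Lambda_k-I}s-J(z^k)\Big\|\leq Cs.
\end{equation}
Since $\phi_s(z^k)\in\Psi_k(\frac12U)$, the distances $k_D(z^k,\phi_s(z^k))$ are bounded and $\phi_s(z^k)\to\xi$. Thus (B) applies to $\phi_s$, with $K$-limit $\xi$.

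Suppose now that $(z^k)$ is restricted. From (B) and \eqref{transfer} we get, for $j\geq2$,
\[
\limsup_k\big(|J_{1j}(z^k)|+|J_{j1}(z^k)|\big)\leq Cs,\qquad
\limsup_k\Big|\de_1G_1(z^k)-\frac{\alpha_{\phi_s}-1}s\Big|\leq Cs.
\]
Let $s\to0$. Then $J_{1j}(z^k)\to0$ and $J_{j1}(z^k)\to0$. Moreover, the limit $\beta:=\lim_{s\to0}(\alpha_{\phi_s}-1)/s$ exists and equals every cluster value of the bounded sequence $\de_1G_1(z^k)$. It is real and does not depend on the sequence.

It remains to treat $G$ itself. By convexity, $\tau d_k\leq d(\tau z^k)\leq\tau|z_1^k|\leq C\tau d_k$ for $0<\tau\leq1$. So the points $\tau z^k$ satisfy the $O$-bounds of (A) uniformly in $\tau$ and $k$, and for fixed $\tau$ they form a restricted sequence. In particular $G(\tau z^k)\to0$ as $\tau\to0$, and
\[
\frac{G_i(z^k)}{d_k^{1/m_i}}=\sum_j\frac{z_j^k}{d_k^{1/m_j}}\int_0^1d_k^{1/m_j-1/m_i}\,\de_jG_i(\tau z^k)\,d\tau.
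\]
By (1), the integrands are bounded by the integrable functions $C\tau^{1/m_i-1/m_j}$. The terms with $j\geq2$ tend to $0$ by (A). By dominated convergence, the integral with $j=1$ tends to $\beta$ if $i=1$, and to $0$ if $i\geq2$. Since $|z_1^k|$ is comparable to $d_k$, this completes the proof of (2) and (3).
\end{proof}

\end{document}
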